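\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mult}{\widetilde{\operatorname{mult}}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\Puiseux}{\{\!\{t\}\!\}}
\newcommand{\qinv}[1]{\left\langle#1\right\rangle}
\newcommand{\gen}{\mathrm{gen}}

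\title[Enriched tropical multiplicities by reflection]{Quadratically enriched tropical intersection multiplicities by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tropical geometry reads the multiplicity of a transverse intersection off a lattice parallelepiped. Jaramillo Puentes and Pauli refined this rule to the Grothendieck-Witt ring $\GW(k)$: each odd corner of the parallelepiped contributes a form of rank one, and the rest is hyperbolic. We give a short proof of their theorem. In a suitable monomial basis, the Gram matrix of the local binomial system has one non-zero entry in each row, and its diagonal entries are indexed by the odd corners. We also show that the formula holds in every characteristic other than $2$, whenever the multiplicity is defined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

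In classical tropical geometry, a transverse intersection point $p$ of $n$ hypersurfaces in $\R^n$ is dual to a parallelepiped $P$, and the volume of $P$ counts the algebraic intersection points above $p$. Over a field $k$ which is not algebraically closed, one can keep more information by counting each point with a quadratic form. The result lies in the Grothendieck-Witt ring $\GW(k)$. We write $\qinv{a}$ for the class of the form $(x,y)\mapsto axy$ and $h=\qinv{1}+\qinv{-1}$ for the hyperbolic plane.

Throughout, $\operatorname{char}k\neq2$ and $K=k\Puiseux$ is the field of Puiseux series. Let $f=(f_1,\ldots,f_n)$ be Laurent polynomials in $n$ variables over $K$, with enriched tropical hypersurfaces $\tV_1,\ldots,\tV_n$. The next two definitions are those of Jaramillo Puentes and Pauli \cite{JPP}.

\begin{df}
The \emph{enriched intersection multiplicity} at a tropically transverse intersection point $p$ is
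\begin{equation}\label{eq:def}
\mult_p(\tV_1,\ldots,\tV_n)\coloneqq\sum_z\Tr_{\kappa(z)/K}\qinv{\det\Jac f(z)}\in\GW(K)\cong\GW(k).
\end{equation}
The sum is over the closed points $z$ of $\{f=0\}$ with $-\val z=p$. It is defined when these zeros are \emph{simple}, that is, when $\det\Jac f(z)\neq0$ for each of them.
\end{df}

\begin{df}
A point of $\Z^n$ is \emph{odd} if each of its coordinates is odd.
\end{df}

Every corner $v$ of $P$ has a coefficient $\alpha_v\in k^\times$ and a sign $\epsilon_P(v)$, which we recall in \eqref{eq:sign}. Our aim is a simple proof of the main theorem of \cite{JPP}.

\begin{thm}[Main Theorem, {\cite[Theorems 1.3 and 4.7]{JPP}}]\label{thm:main}
Suppose that $\tV_1,\ldots,\tV_n$ meet tropically transversally at $p$ and that \eqref{eq:def} is defined. If the dual parallelepiped $P$ has volume $m$ and $q$ odd corners, then
\begin{equation}\label{eq:main}
\mult_p(\tV_1,\ldots,\tV_n)=\sum_{v\text{ odd corner of }P}\qinv{\epsilon_P(v)\alpha_v}+\frac{m-q}{2}\,h\in\GW(k).
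\end{equation}
\end{thm}

In \cite{JPP} the characteristic is also required to be $0$ or to exceed the diameters of the Newton polytopes. We do not use this assumption.

The idea is to double $P$ from one of its corners. The half-open doubled parallelepiped contains exactly $m$ odd points, and these index a monomial basis for the trace form \eqref{eq:def}. For the local binomial equations at $p$, two basis vectors pair non-trivially exactly when the midpoint of their odd points is a corner of $P$. So each odd point has a single partner, namely its reflection in a corner. The odd corners are their own partners and give the first term of \eqref{eq:main}. The other points come in pairs and give hyperbolic planes.

\subsection{Related work and comparison of the proofs}

Theorem \ref{thm:main} is the local input for the enriched tropical B\'ezout and Bernstein-Kushnirenko theorems of \cite{JPP}, which recover McKean's B\'ezout theorem \cite{McKean}. Pauli's lecture notes \cite{Pauli} present the formula for curves, and Tiggemann \cite{Tiggemann} applies it on toric varieties.

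The only earlier proof known to us is the one in \cite{JPP}. As in the work of Huber and Sturmfels \cite{HS}, it first passes to the local binomial equations. It then brings their exponent matrix into Smith normal form and computes traces along a tower of radical extensions. Since this changes the parallelepiped, the corners, their parities and their coefficients have to be followed through every elementary row and column operation. Parallelepipeds without odd corners need a separate argument. We keep the passage to binomials and the computation of their Jacobian. Everything after that is replaced by one character sum and the reflection described above.

Several of our ingredients are familiar from other settings. Pairing monomials into hyperbolic planes is a standard way to compute trace forms. It is used in one variable in \cite{JPP}, for symbol algebras by Flatley \cite{Flatley}, and for crossed products by Garrel \cite{Garrel}. Monomial bases from half-open parallelepipeds appear in the work of Emiris-Rege \cite{ER} and Pedersen-Sturmfels \cite{PS}. The entries of our Gram matrix are global residues in the torus, which Gelfond and Khovanskii \cite{GK} express over $\C$ through the vertices of a Minkowski sum. The last section uses the B\'ezoutian \cite{SS,BCRS,BMP} and a variant of the usual splitting of triangular Hankel forms (compare \cite{BM}). We prove what we need of these tools. Our contribution is the indexing of the basis by odd points, which makes the corners of $P$ visible in the Gram matrix.

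\subsection{Outline}
Sections \ref{sec:forms} and \ref{sec:tropical} fix the notation for quadratic forms and tropical hypersurfaces. Section \ref{sec:proof} contains the new proof, in the setting in which the original proof takes place: the local equations are binomials and define an \'etale algebra. The wording of the theorem also allows local equations which are inseparable or have more than two terms. The argument in \cite{JPP} does not treat these, and we cover them in section \ref{sec:general}.

\section{Background from \texorpdfstring{$\A^1$}{A1}-enumerative geometry}\label{sec:forms}

\subsection{Forms over the Puiseux series}
Let $\cO=\bigcup_Nk[[t^{1/N}]]$ be the valuation ring of $K$. The valuation extends uniquely to an algebraic closure $K^a$. The valuation ring $\cO^a$ of $K^a$ is henselian, and its residue field $k^a$ is an algebraic closure of $k$. A bar denotes reduction modulo the maximal ideal.

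Every element of $K^\times$ is its leading coefficient times a square. The identification $\GW(K)\cong\GW(k)$ in \eqref{eq:def} takes leading coefficients and is inverse to extension of scalars \cite[Theorem 4.7]{MPS}.

\begin{lm}\label{lm:reduction}
Let $G$ be a symmetric matrix over $\cO$ such that $\overline G$ is invertible. Then $G$ and $\overline G$ define isometric forms over $K$.
\end{lm}
\begin{proof}
After a change of basis over $k$, we may assume that $\overline G$ is diagonal. The diagonal entries of $G$ are then units and the others reduce to $0$. Hence the Gram-Schmidt process diagonalizes $G$ without changing $\overline G$. Each diagonal entry is its reduction times a square.
\end{proof}

\subsection{Trace}
Let $E$ be a finite \'etale $K$-algebra and let $Z$ be its set of $K^a$-points. Then $\dim_KE=|Z|$ and $\Tr_{E/K}(a)=\sum_{z\in Z}a(z)$. For $c\in E^\times$ we have $\qinv{c}=\qinv{1/c}$, so $\Tr_{E/K}\qinv{c}$ is the class of the form
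\begin{equation}\label{eq:trace}
E\times E\longrightarrow K,\qquad(a,b)\longmapsto\sum_{z\in Z}\frac{a(z)b(z)}{c(z)}.
\end{equation}
Simple zeros of $f$ are isolated and have separable residue fields. Thus \eqref{eq:def} is the class of \eqref{eq:trace} for $E=\prod_z\kappa(z)$ and $c=\det\Jac f$.

\section{Background from tropical geometry}\label{sec:tropical}

\subsection{Enriched tropical hypersurfaces}
The \emph{tropical hypersurface} of a Laurent polynomial $\sum_Ic_Ix^I$ over $K$ is the set of $p\in\R^n$ at which the maximum of the numbers $I\cdot p-\val c_I$ is attained more than once. On each component of the complement a single exponent $I$ attains it. One \emph{enriches} the hypersurface by labelling this component, or the vertex $I$ of the dual subdivision, with the square class of the leading coefficient $a_I\in k^\times$ of $c_I$. The \emph{local equation} at $p$ is $\sum a_Ix^I$, summed over the exponents which attain the maximum at $p$.

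\subsection{Transverse intersections}
Let $g_i$ be the local equation of $f_i$ at $p$. The intersection at $p$ is \emph{tropically transverse} if the Newton polytope of each $g_i$ is a segment $[J^i,I^i]$ and the vectors $\Delta^i\coloneqq I^i-J^i$ are linearly independent. Let $M$ be the matrix with columns $\Delta^1,\ldots,\Delta^n$. The dual parallelepiped is $P=\sum_i[J^i,I^i]$. Its volume $m=|\det M|$ is the index in $\Z^n$ of the lattice $L\coloneqq\sum_i\Z\Delta^i$.

Put $v_0=\sum_iJ^i$ and define affine coordinates $s_1,\ldots,s_n$ on $\R^n$ by
\[u=v_0+\sum_{i=1}^ns_i(u)\Delta^i.\]
The corners of $P$ are the points with all $s_i\in\{0,1\}$. Let $\alpha_i$ and $\beta_i$ be the coefficients of $x^{I^i}$ and $x^{J^i}$ in $g_i$. The coefficient $\alpha_v$ of a corner $v$ is that of $x^v$ in the local equation $g_1\cdots g_n$ of the union. Explicitly, the coefficient and the sign of $v$ are
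\begin{equation}\label{eq:sign}
\alpha_v=\prod_{s_i(v)=1}\alpha_i\prod_{s_i(v)=0}\beta_i,\qquad
\epsilon_P(v)=(-1)^{\#\{i\,:\,s_i(v)=0\}}\sign(\det M),
\end{equation}
as in \cite[\S4.3]{JPP}. We abbreviate $\gamma_v\coloneqq\epsilon_P(v)\alpha_v$.

\section{Enriched tropical intersection multiplicities}\label{sec:proof}

\subsection{Notation and conventions}
The point $p$ is rational, because the numbers $\Delta^i\cdot p$ are. Substitute $t^{-p_j}x_j$ for $x_j$ and multiply each $f_i$ by a suitable rational power of $t$. This multiplies the Jacobian determinants by a power of $t$, which is a square in $K$. So we may assume from now on that
\[p=0,\qquad f_i\in\cO[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad\overline{f_i}=g_i.\]
The geometric points occurring in \eqref{eq:def} then form the set $Z$ of zeros of $f$ whose coordinates are units of $\cO^a$. We put $e=(1,\ldots,1)$ and
\[D_f\coloneqq\det\Big(x_j\frac{\partial f_i}{\partial x_j}\Big)=x^e\det\Jac f.\]

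\subsection{Odd points and their reflections}
Define
\[W\coloneqq\{w\in\Z^n\text{ odd}\mid0\le s_i(w)<2\text{ for all }i\},\qquad b_w\coloneqq x^{(w-e)/2}\quad(w\in W).\]

\begin{lm}\label{lm:reflection}
The set $W$ has $m$ elements. For each $w\in W$ there is exactly one $w^*\in W$ such that $(w+w^*)/2$ is a corner of $P$. The map $w\mapsto w^*$ is an involution whose fixed points are the odd corners of $P$.
\end{lm}
\begin{proof}
The exponents $(w-e)/2$ are the lattice points in a translate of $\sum_i[0,1)\Delta^i$. They represent each class of $\Z^n/L$ once, so $|W|=m$.

The condition on $w^*$ is that $s_i(w)+s_i(w^*)\in\{0,2\}$ for all $i$. It forces $s_i(w^*)=0$ if $s_i(w)=0$, and $s_i(w^*)=2-s_i(w)$ otherwise. The point with these coordinates equals $2v-w$ for a corner $v$, so it is odd and lies in $W$. The condition is symmetric in $w$ and $w^*$, and for $w^*=w$ it says that $w$ is a corner. Finally, every odd corner lies in $W$.
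\end{proof}

The Gram matrix of the monomials $b_w$ for the form \eqref{eq:trace} is
\begin{equation}\label{eq:gram}
G_{w,w'}=\sum_{z\in Z}\frac{b_w(z)b_{w'}(z)}{\det\Jac f(z)}=\sum_{z\in Z}\frac{z^{(w+w')/2}}{D_f(z)}.
\end{equation}

\begin{ex}\label{ex:plane}
Let $f_1=\alpha_1x^3+\beta_1x$ and $f_2=\alpha_2xy^3+\beta_2y$. Then $m=4$ and $W=\{(1,1),(3,1),(3,3),(5,3)\}$, with monomials $1,x,xy,x^2y$. The first two points are corners of $P$. The last two are exchanged by the reflection in the corner $(4,3)$, see Figure \ref{fig:reflection}. The Jacobian determinant equals $4\beta_1\beta_2$ at each of the four zeros, and
\[G=\begin{pmatrix}(\beta_1\beta_2)^{-1}&0&0&0\\0&-(\alpha_1\beta_2)^{-1}&0&0\\0&0&0&(\alpha_1\alpha_2)^{-1}\\0&0&(\alpha_1\alpha_2)^{-1}&0\end{pmatrix}.\]
The multiplicity is therefore $\qinv{\beta_1\beta_2}+\qinv{-\alpha_1\beta_2}+h$.
\end{ex}

\begin{figure}[t]
\centering
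\begin{tikzpicture}[scale=0.8]
\fill[gray!25] (1,1)--(3,1)--(4,3)--(2,3)--cycle;
\draw[step=1cm,gray!40,very thin] (0.4,0.4) grid (7.6,5.6);
\draw[thick] (1,1)--(3,1)--(4,3)--(2,3)--cycle;
\draw (3,5)--(1,1)--(5,1);
\draw[dashed] (5,1)--(7,5)--(3,5);
\fill[orange,draw=black] (1,1) circle (0.12);
\fill[orange,draw=black] (3,1) circle (0.12);
\fill[blue] (3,3) circle (0.12);
\fill[blue] (5,3) circle (0.12);
\fill (4,3) circle (0.06);
\draw[<->,blue,thick,shorten >=4pt,shorten <=4pt] (3,3) to[out=50,in=130] (5,3);
\node at (2.5,2.3) {$P$};
\node[below left] at (1,1) {$v_0$};
\node[below] at (3,2.9) {$w$};
\node[below] at (5,2.95) {$w^*$};
\end{tikzpicture}
\caption{The set $W$ in Example \ref{ex:plane}: two odd corners and one reflected pair.}
\label{fig:reflection}
\end{figure}

\subsection{The combinatorial formula}
In this subsection we assume that
\begin{equation}\label{eq:B}\tag{B}
g_i=\alpha_ix^{I^i}+\beta_ix^{J^i}\text{ for all }i,\qquad\text{and}\qquad m\neq0\text{ in }k.
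\end{equation}
This is the setting of the proof in \cite[\S4]{JPP}. The first condition holds for Viro polynomials with one term for each vertex of the dual subdivision. The second says that the binomials define an \'etale algebra.

\begin{prop}\label{prop:gram}
Assume \eqref{eq:B}. Then $Z$ consists of $m$ simple zeros, $G$ has entries in $\cO$, and
\[\overline G_{w,w'}=\begin{cases}1/\gamma_{(w+w')/2}&\text{if }w'=w^*,\\0&\text{otherwise.}\end{cases}\]
\end{prop}
\begin{proof}
A zero $\zeta$ of $g=(g_1,\ldots,g_n)$ in the torus over $k^a$ is a homomorphism $\Z^n\to(k^a)^\times$, $u\mapsto\zeta^u$, which sends each $\Delta^i$ to $-\beta_i/\alpha_i$. Since $(k^a)^\times$ is divisible, such homomorphisms exist. They form a coset of the group $\Hom(\Z^n/L,(k^a)^\times)$, which has order $m$ because $m\neq0$ in $k$. By orthogonality of characters,
\begin{equation}\label{eq:characters}
\sum_\zeta\zeta^u=0\qquad\text{for }u\in\Z^n\setminus L.
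\end{equation}
At a zero $\zeta$ we have
\[x_j\frac{\partial g_i}{\partial x_j}=\Delta^i_j\,\alpha_i\zeta^{I^i}=\Delta^i_j\,(-\beta_i)\zeta^{J^i}.\]
Given a corner $v$, use the first expression in the rows with $s_i(v)=1$ and the second in the other rows. By \eqref{eq:sign} this gives
\begin{equation}\label{eq:jacobian}
D_g(\zeta)=m\,\gamma_v\,\zeta^v\qquad\text{for every corner $v$ of $P$.}
\end{equation}
In particular each $\zeta$ is a simple zero. By Hensel's lemma, reduction is a bijection from $Z$ to the set of these $\zeta$, and each $D_f(z)$ is a unit. So the entries of $G$ lie in $K\cap\cO^a=\cO$. Writing $u=(w+w')/2$, we get for every corner $v$
\[\overline G_{w,w'}=\frac1{m\gamma_v}\sum_\zeta\zeta^{u-v}.\]
If $w'=w^*$, take $v=u$ to obtain $1/\gamma_u$. Otherwise $u$ is not a corner. As all $s_i(u)$ lie in $[0,2)$, one of them is not an integer. Thus $u-v\notin L$, and the sum vanishes by \eqref{eq:characters}.
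\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under assumption \eqref{eq:B}]
By Proposition \ref{prop:gram}, the matrix $\overline G$ is block diagonal, with one block for each orbit of $w\mapsto w^*$. By Lemma \ref{lm:reflection}, the fixed points are the $q$ odd corners $v$, and each of them contributes $\qinv{1/\gamma_v}=\qinv{\gamma_v}$. Each of the other $(m-q)/2$ orbits contributes a block $\left(\begin{smallmatrix}0&a\\a&0\end{smallmatrix}\right)$ with $a\neq0$, which has class $h$. Hence $\overline G$ is invertible and its class is the right hand side of \eqref{eq:main}.

It follows that $G$ is invertible, so the $m$ monomials $b_w$ are a basis of the $m$-dimensional algebra $\prod_z\kappa(z)$. Thus $G$ represents the left hand side of \eqref{eq:main}, and Lemma \ref{lm:reduction} finishes the proof.
\end{proof}

\section{Inseparable and non-binomial local equations}\label{sec:general}

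Assumption \eqref{eq:B} fails if some $g_i$ has a term in the interior of its segment, or if $\operatorname{char}k$ divides $m$. The bound on the characteristic in \cite{JPP} does not rule out the second possibility.

\begin{ex}
Let $\operatorname{char}k=5$, $f_1=x^2y+ty-1$ and $f_2=y^2-x$. Both Newton polytopes have diameter $\sqrt5<5$, but $m=5$ at $p=0$. The zeros are given by $x=y^2$ and $y^5+ty-1=0$. They are simple, although all five have the same reduction.
\end{ex}

We now drop \eqref{eq:B} and assume only that the zeros in $Z$ are simple. We keep the set $W$ and the matrix $G$ of \eqref{eq:gram}. The matrix $\overline G$ may have further non-zero entries, but these do not change its class.

\subsection{Triangular forms}
Call a symmetric matrix $H=(H_{w,w'})_{w,w'\in W}$ \emph{triangular} if
\begin{enumerate}
\item $H_{w,w^*}=1/\gamma_{(w+w^*)/2}$ for all $w$, and
\item $H_{w,w'}=0$ whenever $0<s_i(w)+s_i(w')<2$ for some $i$.
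\end{enumerate}

\begin{lm}\label{lm:triangular}
A triangular matrix $H$ over a field of characteristic other than $2$ has determinant $\pm\prod_wH_{w,w^*}$. Its class is the right hand side of \eqref{eq:main}.
\end{lm}
\begin{proof}
Put $\omega(w)=\sum_{i\,:\,s_i(w)>0}(s_i(w)-1)$, so that $\omega(w^*)=-\omega(w)$. Suppose that $H_{w,w'}\neq0$. For each $i$, the numbers $s_i(w)$ and $s_i(w')$ are then both zero, or both positive with sum at least $2$. Hence $\omega(w)+\omega(w')\ge0$, with equality only for $w'=w^*$. Since $\sum_w\omega(w)=0$, the only permutation which contributes to $\det H$ is $w\mapsto w^*$.

Let $N_0$ and $N_-$ be spanned by the basis vectors with $\omega=0$ and $\omega<0$. On $N_0$ only the entries $H_{w,w^*}$ are non-zero. So $N_0$ is the sum of the forms $\qinv{\gamma_v}$ for the odd corners $v$ and of hyperbolic planes. Its orthogonal complement is non-degenerate of dimension $2\dim N_-$ and contains the totally isotropic subspace $N_-$. It is therefore hyperbolic.
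\end{proof}

\subsection{The B\'ezoutian}
The numbers $D_f(z)$ need not be units, so we cannot reduce \eqref{eq:gram} term by term. We reduce the inverse of $G$ instead, using the following classical description of it.

For Laurent polynomials $F=(F_1,\ldots,F_n)$ over a ring $R$, let $B(x,y)$ be the determinant of the matrix of Laurent polynomials
\[a_{ij}=\frac{F_i(y_1,\ldots,y_{j-1},x_j,\ldots,x_n)-F_i(y_1,\ldots,y_j,x_{j+1},\ldots,x_n)}{x_j-y_j}.\]
Suppose that $A$ is a quotient of $R[x^{\pm1}]/(F)$ with $R$-basis $(b_w)_{w\in W}$. The \emph{B\'ezout matrix} $C$ is defined by $B=\sum C_{w,w'}\,b_w(x)b_{w'}(y)$ in $A\otimes_RA$. It has entries in $R$, and its formation commutes with base change.

\begin{lm}\label{lm:bezout}
Let $R$ be a subring of a field $\Omega$. Suppose that $A$ has exactly $m$ points $z$ with values in $\Omega$, and that they are simple zeros of $F$. Then $C$ is inverse to the matrix $\big(\sum_zb_w(z)b_{w'}(z)/\det\Jac F(z)\big)_{w,w'}$.
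\end{lm}
\begin{proof}
We have $\sum_ja_{ij}\cdot(x_j-y_j)=F_i(x)-F_i(y)$. So $B(z,z')=0$ for distinct zeros $z$ and $z'$, while $B(z,z)=\det\Jac F(z)$. With $T=(b_w(z))_{z,w}$ and $S=\operatorname{diag}(\det\Jac F(z))$, this reads $TCT^{\top}=S$. Hence $T$ and $C$ are invertible over $\Omega$, and $C^{-1}=T^{\top}S^{-1}T$.
\end{proof}

\subsection{The formula in general}

\begin{prop}\label{prop:general}
The set $Z$ has $m$ elements, $G$ has entries in $\cO$, and $\overline G$ is triangular.
\end{prop}
\begin{proof}
Write $\Delta^i=d_i\delta^i$ with $d_i>0$ and $\delta^i\in\Z^n$ primitive. Then
\[g_i=x^{J^i}\phi_i(x^{\delta^i}),\qquad\phi_i(X)=\alpha_iX^{d_i}+\ldots+\beta_i.\]

\emph{Generic coefficients.} First regard all coefficients of the $\phi_i$ as indeterminates. Let $U$ be the polynomial ring over $\Z$ in these, with the $\alpha_i$ and $\beta_i$ inverted, and let $g^{\gen}$ be the resulting system over $U$.

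The $b_w$ are a $U$-basis of $U[x^{\pm1}]/(g^{\gen})$. Indeed, this module is a direct sum of copies of $\bigotimes_iU[X^{\pm1}]/(\phi_i)$, one for each coset of $\sum_i\Z\delta^i$ in $\Z^n$. The exponents of the $b_w$ meet each coset in a $d_1\times\dots\times d_n$ box, and any $d_i$ consecutive powers of $X$ are a basis of $U[X^{\pm1}]/(\phi_i)$.

Over an algebraic closure of the fraction field of $U$, each $\phi_i$ has $d_i$ distinct non-zero roots. For each choice of roots $r_1,\ldots,r_n$, the equations $z^{\delta^i}=r_i$ have $|\det(\delta^1,\ldots,\delta^n)|$ solutions. This gives $m$ zeros in all. They are simple, since
\[D_{g^{\gen}}(z)=\det(\delta^1,\ldots,\delta^n)\,z^{v_0}\prod_ir_i\phi_i'(r_i).\]
Let $u\in\Z^n$ and $c_i=d_is_i(u)$, so that $u-v_0=\sum_ic_i\delta^i$. By orthogonality of characters, the sum $\sum_zz^u/D_{g^{\gen}}(z)$ vanishes unless all $c_i$ are integers. In that case it equals
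\[\sign(\det M)\prod_{i=1}^n\ \sum_{\phi_i(r)=0}\frac{r^{c_i-1}}{\phi_i'(r)}.\]
The $i$th factor is $-1/\beta_i$ for $c_i=0$, it is $0$ for $0<c_i<d_i$, and it is $1/\alpha_i$ for $c_i=d_i$. These are Euler's identities, which follow from the residue theorem for $X^{c_i-1}dX/\phi_i(X)$. Taking $u=(w+w')/2$, we see that the matrix $G^{\gen}$ defined by \eqref{eq:gram} for $g^{\gen}$ is triangular. By Lemma \ref{lm:triangular} its determinant is a unit of $U$. By Lemma \ref{lm:bezout} its inverse is the B\'ezout matrix $C^{\gen}$, which has entries in $U$. So both matrices lie in $\operatorname{GL}_m(U)$.

\emph{The given system.} Choose $\pi=t^{1/N}$ such that $R=k[[\pi]]$ contains the coefficients of $f$. Let $A$ be the $\pi$-adic completion of $Q=R[x^{\pm1}]/(f)$. Specializing along $U\to k$ shows that the $b_w$ are a basis of $A/\pi A=k[x^{\pm1}]/(g)$. By completeness they generate $A$ over $R$. In particular, $A$ is a quotient of $Q$.

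At a maximal ideal of $R[x^{\pm1}]$ containing $f_1,\ldots,f_n,\pi$, these elements are a system of parameters of a regular local ring, hence a regular sequence. So $\pi$ is not a zero divisor in $Q$, nor in the flat $Q$-algebra $A$. A non-trivial relation among the $b_w$ could therefore be divided by $\pi$ until it is non-trivial modulo $\pi$, which is impossible. Thus the $b_w$ are an $R$-basis of $A$.

The $K^a$-points of $A$ are the elements of $Z$. Indeed, the $x_j^{\pm1}\in A$ are integral over $R$, so every point of $A$ has unit coordinates. Conversely, evaluation at $z\in Z$ maps $Q$ to the valuation ring of a finite extension of $k((\pi))$. That ring is complete, so the map extends to $A$. As the zeros in $Z$ are simple, $A\otimes_RK^a$ is reduced, and $|Z|=m$.

Lemma \ref{lm:bezout} now gives $G=C^{-1}$, where $C$ is the B\'ezout matrix of $f$ over $R$. The reduction $\overline C$ is the B\'ezout matrix of $g$. It is the image of $C^{\gen}$ under $U\to k$, so it is invertible. Hence $G$ has entries in $R$, and $\overline G$ is the image of the triangular matrix $G^{\gen}$.
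\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in general]
By Proposition \ref{prop:general} and Lemma \ref{lm:triangular}, the matrix $\overline G$ is invertible and its class is the right hand side of \eqref{eq:main}. Since $G$ is invertible and $|Z|=m$, the matrix $G$ represents the left hand side. The two classes agree by Lemma \ref{lm:reduction}.
\end{proof}

\end{document}
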